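\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\Man}{\mathcal{M}\mathit{an}}
\newcommand{\Ce}{\check{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oti}{\otimes}

\begin{document}

\begin{center}\Large
A SHORT PROOF OF MORITA INVARIANCE\\ IN HIGHER GEOMETRY
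\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Nikolaus and Schweigert proved that pullback along a weak equivalence of Lie
groupoids is fully faithful for every 2-prestack and an equivalence of
bicategories for every 2-stack. We give a short proof from the definitions.
The descent axiom shows that the pullback functor, followed by one further
functor, has the required property. Applying this both to the given weak
equivalence and to the identity of its source, we can cancel the further
functor. The argument needs no factorization of Lie functors, no exchange of
homotopy limits and no contracting homotopy.
\end{abstract}

\tableofcontents

\section{Introduction}

Gerbes and 2-vector bundles on a manifold $M$ are the objects of a bicategory
$\X(M)$. Evaluating $\X$ on the nerve of a Lie groupoid $\Gamma$ gives a
bicategory $\X(\Gamma)$ of equivariant objects. If these objects are to be
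regarded as living on the quotient presented by $\Gamma$, then $\X(\Gamma)$
must not depend on the presentation. This is the first main theorem of Nikolaus
and Schweigert \cite[theorem 2.16]{NS}, on which their treatment of the plus
construction rests.

\begin{MainTheorem}
Let $F:\Gamma\to\Lambda$ be a $\tau$-weak equivalence of Lie groupoids. Then
$F^*:\X(\Lambda)\to\X(\Gamma)$ is
\begin{enumerate}
\item fully faithful, if $\X$ is a $\tau$-prestack;
\item an equivalence of bicategories, if $\X$ is a $\tau$-stack.
\end{enumerate}
\end{MainTheorem}

We prove both assertions for every topology $\tau$, with no invertibility
assumption on the morphisms or 2-morphisms of $\X(M)$.

The idea is as follows. Essential surjectivity of $F$ means that a certain map
$\pi:Y\to\Lambda_0$ is a cover. Pull this cover back to each level $\Lambda_q$
of the nerve. In the definition of $\X(\Lambda)$, replace $\X(\Lambda_q)$ by
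the corresponding descent bicategory, and call the result $\D(F)$. There are
functors
\begin{equation}\label{eq:chain}
\X(\Lambda)\xrightarrow{\ F^*\ }\X(\Gamma)\xrightarrow{\ b_F\ }\D(F)
\xrightarrow{\ r\ }\D(\id_\Gamma)\,.
\end{equation}
For a stack, the composite of the first two is an equivalence, by descent in
each level. The composite of the last two is the same construction for
$\id_\Gamma$ in place of $F$, so it is an equivalence too. Hence all three
functors are equivalences. For a prestack, the same reasoning applies to Hom
categories.

The proof in \cite[sections 5--8]{NS} factors $F$ into a strong equivalence and
a surjective equivalence. The first factor is treated using cylinder groupoids
and the assumption that $\X$ preserves products. The second needs an exchange
of homotopy limits, a theorem on equivariant descent, and a study of the
diagonals into its fibre powers. None of these steps occurs below.

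Closer to our proof is the double complex argument for Morita invariance of
cohomology, see \cite[section 1.2]{Cra} and \cite{Beh}. The closest version
known to us is that of Tang and Villatoro \cite{TV}, who work with sheaves of
complexes and compare a double groupoid attached to $F$ with a d\'ecalage. The
bisimplicial object behind $\D(F)$ is the one used in such arguments. Like the
idea of comparing with an identity functor, it goes back to Quillen's proof of
his theorem A \cite{Qui}. These arguments establish acyclicity in both
simplicial directions and then compare the two. Our contribution is the
observation that one direction suffices: the two-out-of-six property
\cite{DHKS}, applied to \eqref{eq:chain}, replaces the other direction and with
it the exchange of limits.

One can also approach the theorem through local weak equivalences of simplicial
presheaves \cite{DHI,Hol,Bun}. The work then lies in general descent theorems
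such as those of \cite[appendix A]{DHI}, and in identifying $\X(\Gamma)$ with a
derived mapping object. We use no results of this kind.

Section \ref{sec:def} contains the definitions and the statement. The proof is
given in sections \ref{sec:part1}--\ref{sec:part3}. The first of these verifies
two standard facts about homotopy limits, and an expert can begin with section
\ref{sec:part2}.

\section{Equivariant objects on Lie groupoids}\label{sec:def}

\subsection{Homotopy limits of bicategories}

We follow the definitions of \cite{NS}. Horizontal composition is written
$\oti$, vertical composition $\circ$, and identity cells $1$. A functor of
bicategories is \emph{fully faithful} if it induces equivalences on all Hom
categories. It is an equivalence if and only if it is moreover essentially
surjective, i.e.\ surjective on objects up to equivalence
\cite[section 2.2]{Lei}.

A presheaf in bicategories is a weak functor $\X$ from $\Man^{op}$ to
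bicategories. As in \cite{NS}, associators, unitors and the constraint cells of
$\X$ are suppressed, so that we calculate as if $\X$ were a strict functor to
2-categories. This is the usual appeal to coherence: bicategories can be
functorially replaced by equivalent 2-categories \cite{Gur}, and a weak functor
from a small category to 2-categories and strict 2-functors is equivalent to a
strict one \cite{Buh}. (Only countably many manifolds occur in the proof.)

Let $C_\bullet$ be a cosimplicial bicategory. Throughout, (co)simplicial objects
are only required to have (co)faces. For a cell $Z$ of $C_k$, we denote by
$Z_{i_0\dots i_k}$ its image in $C_n$ under the functor belonging to the face
with vertices $i_0<\dots<i_k$.

\begin{Definition}\label{def:holim}
The bicategory $\holim C_\bullet$ has the following cells.
\begin{enumerate}
\item An object $\calg=(G,P,\mu)$ is given by an object $G$ of $C_0$, an
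equivalence $P:G_1\to G_0$ in $C_1$ and a 2-isomorphism
$\mu:P_{01}\oti P_{12}\Rightarrow P_{02}$ in $C_2$, such that in $C_3$
\begin{equation}\tag{O}\label{O}
\mu_{013}\circ(1\oti\mu_{123})=\mu_{023}\circ(\mu_{012}\oti1)\,.
\end{equation}
\item A 1-morphism $(A,\alpha):\calg\to\calg'$ is given by $A:G\to G'$ in $C_0$
and a 2-isomorphism $\alpha:P'\oti A_1\Rightarrow A_0\oti P$ in $C_1$, such
that in $C_2$
\begin{equation}\tag{1M}\label{1M}
(1\oti\mu)\circ(\alpha_{01}\oti1)\circ(1\oti\alpha_{12})
=\alpha_{02}\circ(\mu'\oti1)\,.
\end{equation}
\item A 2-morphism $(A,\alpha)\Rightarrow(A',\alpha')$ is a 2-morphism
$\beta:A\Rightarrow A'$ in $C_0$, such that in $C_1$
\begin{equation}\tag{2M}\label{2M}
\alpha'\circ(1\oti\beta_1)=(\beta_0\oti1)\circ\alpha\,.
\end{equation}
\end{enumerate}
The 2-morphisms are composed in $C_0$, and the 1-morphisms by the rule
\begin{equation}\label{eq:comp}
(B,\gamma)\oti(A,\alpha)
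=\big(B\oti A,\ (1\oti\alpha)\circ(\gamma\oti1)\big)\,.
\end{equation}
\end{Definition}

Any functor $j:C\to C_0$ with $\partial_0^*j=\partial_1^*j$ induces a functor
\begin{equation}\label{eq:aug}
C\to\holim C_\bullet\,,\qquad
G\mapsto(jG,1,1)\,,\quad A\mapsto(jA,1)\,,\quad\beta\mapsto j\beta\,.
\end{equation}

\subsection{Stacks and weak equivalences}

For a Lie groupoid $\Gamma$, let $\Gamma_n$ be the manifold of strings
$x_0\to\dots\to x_n$ of arrows. The face map $\partial_i$ omits the vertex
$x_i$. The bicategory of $\Gamma$-equivariant objects is
$$\X(\Gamma):=\holim_n\X(\Gamma_n)\,,$$
and Lie functors act by pullback in each level.

Let $\tau$ be a topology on $\Man$, for instance the class of surjective
submersions or that of open covers. We use only that pullbacks of maps in
$\tau$ exist and lie in $\tau$. The maps in $\tau$ are called covers. The
\v Cech groupoid $\Ce(Y)$ of a cover $Y\to M$ has as its nerve the fibre powers
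$Y^{[n+1]}$ over $M$.

\begin{Definition}
The presheaf $\X$ is a \emph{$\tau$-prestack} if the functor
$\X(M)\to\X(\Ce(Y))$ given by \eqref{eq:aug} is fully faithful for all covers
$Y\to M$. It is a \emph{$\tau$-stack} if all these functors are equivalences.
\end{Definition}

\begin{Definition}
A Lie functor $F:\Gamma\to\Lambda$ is a \emph{$\tau$-weak equivalence} if
\begin{enumerate}
\item it is fully faithful: the maps $F_1$ and $(s,t)$ exhibit $\Gamma_1$ as
the pullback of $(s,t):\Lambda_1\to\Lambda_0\times\Lambda_0$ along
$F_0\times F_0$;
\item it is $\tau$-essentially surjective: the map
$$\pi:\ Y:=\Gamma_0\times_{\Lambda_0}\Lambda_1\to\Lambda_0\,,\qquad
(x,\,Fx\to y)\mapsto y$$
is a cover.
\end{enumerate}
\end{Definition}

\begin{Theorem}[{\cite[theorem 2.16]{NS}}]\label{thm:main}
Let $F:\Gamma\to\Lambda$ be a $\tau$-weak equivalence of Lie groupoids. Then
$F^*:\X(\Lambda)\to\X(\Gamma)$ is
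\begin{enumerate}
\item fully faithful, if $\X$ is a $\tau$-prestack;
\item an equivalence of bicategories, if $\X$ is a $\tau$-stack.
\end{enumerate}
\end{Theorem}

\begin{Example}
Let $H$ be a closed subgroup of a Lie group $G$. The inclusion of the
stabilizer $BH\to(G/H)/\!/G$ is fully faithful, and $\pi$ is the projection
$G\to G/H$. For a stack with respect to surjective submersions, the theorem
thus identifies $G$-equivariant objects on $G/H$ with $H$-equivariant objects
on a point.
\end{Example}

\section{Proof of theorem \ref{thm:main}, part 1: Levelwise equivalences}
\label{sec:part1}

Neither lemma of this section is new. Versions of the first for 2-groupoids are
in \cite{Yek,Pra}, and the second is an instance of doctrinal adjunction
\cite{Kel}.

\begin{Lemma}\label{lem:level}
Let $f:C_\bullet\to C'_\bullet$ be a map of cosimplicial bicategories that is
fully faithful in each level. Then $\holim f$ is fully faithful. An object
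$(H,Q,\nu)$ lies in its essential image whenever $H$ lies in the essential
image of $f:C_0\to C'_0$.
\end{Lemma}

\begin{proof}
In each level, $f$ is bijective on the 2-morphisms between two given
1-morphisms. In particular, it reflects the equations \eqref{O}, \eqref{1M} and
\eqref{2M}. Hence $\holim f$ is bijective on 2-morphisms in the same sense.

Given a 1-morphism $(B,\gamma):f\calg\to f\calg'$, choose $A:G\to G'$ and a
2-isomorphism $\beta:fA\Rightarrow B$. Define $\alpha$ by
$f\alpha=(\beta_0^{-1}\oti1)\circ\gamma\circ(1\oti\beta_1)$. Conjugating
\eqref{1M} for $\gamma$ with $\beta$ gives \eqref{1M} for $f\alpha$, and hence
for $\alpha$. Thus $\beta$ is a 2-isomorphism
$f(A,\alpha)\Rightarrow(B,\gamma)$, and $\holim f$ is fully faithful.

Now let $(H,Q,\nu)$ be an object and $E:fG\to H$ an equivalence. The functors
$$\Phi_n:\ \Hom_{C_n}(G_n,G_0)\to\Hom_{C'_n}(fG_n,H_0)\,,\qquad
R\mapsto E_0\oti fR$$
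are equivalences of categories. Using $\Phi_1$, choose $P$ and a 2-isomorphism
$\epsilon:Q\oti E_1\Rightarrow E_0\oti fP$. Then $fP$ is an equivalence, and
therefore so is $P$. Using $\Phi_2$, define the 2-isomorphism $\mu$ by
\begin{equation}\label{eq:mu}
(1\oti f\mu)\circ(\epsilon_{01}\oti1)\circ(1\oti\epsilon_{12})
=\epsilon_{02}\circ(\nu\oti1)\,.
\end{equation}
If $S(\mu)$ denotes either side of \eqref{O}, two applications of
\eqref{eq:mu} give
$$\Phi_3\big(S(\mu)\big)\circ(\epsilon_{01}\oti1\oti1)\circ
(1\oti\epsilon_{12}\oti1)\circ(1\oti1\oti\epsilon_{23})
=\epsilon_{03}\circ\big(S(\nu)\oti1\big)\,.$$
So \eqref{O} for $\nu$ implies \eqref{O} for $\mu$. By \eqref{eq:mu}, the pair
$(E,\epsilon)$ is a 1-morphism $f(G,P,\mu)\to(H,Q,\nu)$. It is an equivalence
by the next lemma.
\end{proof}

\begin{Lemma}\label{lem:inv}
A 1-morphism $(A,\alpha)$ of $\holim C_\bullet$ is an equivalence if $A$ is.
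\end{Lemma}

\begin{proof}
Choose an adjoint inverse $\bar A$, with invertible unit
$i:1\Rightarrow\bar A\oti A$ and counit $e:A\oti\bar A\Rightarrow1$, and put
$$\bar\alpha:=(1\oti1\oti e_1)\circ(1\oti\alpha^{-1}\oti1)\circ(i_0\oti1\oti1)
:\ P\oti\bar A_1\Rightarrow\bar A_0\oti P'\,.$$
In $(\bar\alpha_{01}\oti1)\circ(1\oti\bar\alpha_{12})$, the cells $i_1$ and
$e_1$ cancel by a triangle identity. So \eqref{1M} for $\bar\alpha$ follows
from \eqref{1M} for $\alpha$. The triangle identities also give \eqref{2M} for
$i$ and $e$. Hence $(\bar A,\bar\alpha)$ is inverse to $(A,\alpha)$ up to
2-isomorphism.
\end{proof}

\section{Proof of theorem \ref{thm:main}, part 2: Comma groupoids}
\label{sec:part2}

\subsection{The bicategory \texorpdfstring{$\D(F)$}{D(F)}}

For any Lie functor $F:\Gamma\to\Lambda$, let
$K_{p,q}:=\Gamma_p\times_{\Lambda_0}\Lambda_{q+1}$ be the space of pairs of
strings
\begin{equation}\label{eq:K}
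x_0\to\dots\to x_p\ \text{ in }\Gamma\,,\qquad
Fx_p\to y_0\to\dots\to y_q\ \text{ in }\Lambda\,.
\end{equation}
It is a manifold, since the first vertex map $\Lambda_{q+1}\to\Lambda_0$ is a
submersion. We can omit a vertex $x_i$ or $y_j$ and compose the adjacent
arrows, after applying $F$ where necessary. This gives two commuting families
of face maps. For fixed $q$, the manifolds $K_{\bullet,q}$ form the nerve of a
Lie groupoid $K_q$. We put
$$\D(F):=\holim_q\X(K_q)\,.$$
This bicategory receives two functors,
$$a_F:\X(\Lambda)\to\D(F)\qquad\text{and}\qquad b_F:\X(\Gamma)\to\D(F)\,.$$
The projections $K_{0,q}\to\Lambda_q$ induce functors
$\X(\Lambda_q)\to\X(K_q)$ by \eqref{eq:aug}, and $a_F$ is their homotopy limit.
The projections $K_q\to\Gamma$ are unaffected by omitting a vertex $y_j$, so
pullback along $K_0\to\Gamma$ induces $b_F$ by \eqref{eq:aug}.

\begin{Lemma}\label{lem:cech}
Let $F$ be a $\tau$-weak equivalence.
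\begin{enumerate}
\item The map $K_{0,q}\to\Lambda_q$ is a cover, and $K_q$ is its \v Cech
groupoid.
\item The identity $\id_\Gamma$ is a $\tau$-weak equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The map $K_{0,q}=Y\times_{\Lambda_0}\Lambda_q\to\Lambda_q$ is a pullback of
$\pi$. Two points in the same fibre are given by arrows $u:Fx\to y_0$ and
$u':Fx'\to y_0$. An arrow between them in $K_q$ is an arrow $g:x\to x'$ with
$Fg=u'^{-1}u$. Since $F$ is fully faithful, there is exactly one such $g$, and
it depends smoothly on the two points. Thus
$K_{1,q}\cong K_{0,q}\times_{\Lambda_q}K_{0,q}$.

2. We have to show that $t:\Gamma_1\to\Gamma_0$ is a cover. Full faithfulness
gives $\Gamma_1\cong Y\times_{\Lambda_0}\Gamma_0$, so $t$ is the pullback of
$\pi$ along $F_0$.
\end{proof}

\subsection{Comparison of the two functors}

An equivariant object on $\Lambda$ can be pulled back to \eqref{eq:K} through
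the vertices $y_j$ or through the vertices $Fx_i$. Its own equivariant
structure identifies the two results.

\begin{Lemma}\label{lem:eta}
For every Lie functor $F$ and every presheaf $\X$, there is a pseudonatural
transformation $\eta:a_F\Rightarrow b_F F^*$ whose components are equivalences.
\end{Lemma}

\begin{proof}
Applying $F$ to the first string in \eqref{eq:K} and concatenating gives maps
$K_{p,q}\to\Lambda_{p+q+1}$ that are compatible with omitting vertices. We name
the vertices $x,x',x''$ and $y,y',y''$, and use these names as subscripts for
pullbacks. For example, $P_{xy}:G_y\to G_x$ is the pullback of $P$ along the
map to $\Lambda_1$ that selects the arrow $Fx\to y$. On cells
$\calg=(G,P,\mu)$, $(A,\alpha)$ and $\beta$ of $\X(\Lambda)$, the two functors
are then given by
\begin{align*}
a_F\calg&=\big((G_y,1,1),\,(P_{yy'},1),\,\mu_{yy'y''}\big), &
b_FF^*\calg&=\big((G_x,P_{xx'},\mu_{xx'x''}),\,1,\,1\big),\\
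a_F(A,\alpha)&=\big((A_y,1),\,\alpha_{yy'}\big), &
b_FF^*(A,\alpha)&=\big((A_x,\alpha_{xx'}),\,1\big),\\
a_F\beta&=\beta_y\,, & b_FF^*\beta&=\beta_x\,.
\end{align*}
We define
\begin{align*}
\eta_\calg&:=\big((P_{xy},\mu_{xx'y}),\ \mu_{xyy'}^{-1}\big):\quad
a_F\calg\to b_FF^*\calg\,,\\
\eta_{(A,\alpha)}&:=\alpha_{xy}:\quad
\eta_{\calg'}\oti a_F(A,\alpha)\Rightarrow b_FF^*(A,\alpha)\oti\eta_\calg\,.
\end{align*}

For $\eta_\calg$ to be a 1-morphism, we need \eqref{1M} in $\X(K_0)$,
\eqref{2M} in $\X(K_1)$ and \eqref{1M} in $\D(F)$. These conditions read
\begin{align*}
\mu_{xx'y}\circ(1\oti\mu_{x'x''y})
 &=\mu_{xx''y}\circ(\mu_{xx'x''}\oti1) &&\text{on }K_{2,0}\,,\\
(\mu_{xx'y}\oti1)\circ(1\oti\mu_{x'yy'}^{-1})
 &=\mu_{xyy'}^{-1}\circ\mu_{xx'y'} &&\text{on }K_{1,1}\,,\\
(1\oti\mu_{yy'y''})\circ(\mu_{xyy'}^{-1}\oti1)\circ\mu_{xy'y''}^{-1}
 &=\mu_{xyy''}^{-1} &&\text{on }K_{0,2}\,.
\end{align*}
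After clearing inverses, each is the pullback from $\Lambda_3$ of equation
\eqref{O} for $\calg$.

For $\eta_{(A,\alpha)}$ to be a 2-morphism, we need \eqref{2M} in $\X(K_0)$ and
in $\D(F)$. These conditions, on $K_{1,0}$ and $K_{0,1}$ respectively, read
\begin{gather*}
(1\oti\mu_{xx'y})\circ(\alpha_{xx'}\oti1)\circ(1\oti\alpha_{x'y})
 =\alpha_{xy}\circ(\mu'_{xx'y}\oti1)\,,\\
(1\oti\mu_{xyy'}^{-1})\circ\alpha_{xy'}
 =(\alpha_{xy}\oti1)\circ(1\oti\alpha_{yy'})\circ
  \big((\mu'_{xyy'})^{-1}\oti1\big)\,.
\end{gather*}
After clearing inverses, each is the pullback from $\Lambda_2$ of equation
\eqref{1M} for $(A,\alpha)$.

Naturality of $\alpha_{xy}$ with respect to $\beta$ is the pullback from
$\Lambda_1$ of \eqref{2M}. Compatibility with composition is the rule
\eqref{eq:comp}, and identities are sent to identities. So $\eta$ is
pseudonatural. Finally, $P_{xy}$ is an equivalence. Lemma \ref{lem:inv},
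applied in $\X(K_0)$ and then in $\D(F)$, shows that $\eta_\calg$ is an
equivalence.
\end{proof}

\begin{Proposition}\label{prop:key}
Let $F$ be a $\tau$-weak equivalence. Then $b_FF^*:\X(\Lambda)\to\D(F)$ is
fully faithful if $\X$ is a $\tau$-prestack, and an equivalence if $\X$ is a
$\tau$-stack.
\end{Proposition}

\begin{proof}
By lemma \ref{lem:cech}.1 and the definition of a (pre)stack, each functor
$\X(\Lambda_q)\to\X(K_q)$ has the property in question. It passes to $a_F$ by
lemma \ref{lem:level}, and from $a_F$ to $b_FF^*$ by lemma \ref{lem:eta}.
\end{proof}

\section{Proof of theorem \ref{thm:main}, part 3: Two out of six}
\label{sec:part3}

\begin{proof}[Proof of theorem \ref{thm:main}]
For the functor $\id=\id_\Gamma$, both strings in \eqref{eq:K} lie in $\Gamma$.
Applying $F$ to the second string maps the manifolds $K_{p,q}$ of $\id$ to
those of $F$. These maps commute with all faces and with the projections to
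$\Gamma_p$. Pullback along them is therefore a functor
$$r:\D(F)\to\D(\id)\qquad\text{with}\qquad r\,b_F=b_{\id}\,.$$

1. Let $\X$ be a $\tau$-prestack. Proposition \ref{prop:key} applies to $F$
and, by lemma \ref{lem:cech}.2, to $\id$. So both $b_FF^*$ and $r\,b_F$ are
fully faithful. Fix two objects of $\X(\Lambda)$, and let $u,v,w$ be the
functors induced by $F^*,b_F,r$ on the Hom categories of these objects and
their successive images. Then $vu$ and $wv$ are equivalences. Thus $v$ has a
right and a left quasi-inverse and is an equivalence. It follows that $u$ is an
equivalence, so $F^*$ is fully faithful.

2. Let $\X$ be a $\tau$-stack and $\calh$ an object of $\X(\Gamma)$. By
proposition \ref{prop:key}, there is an object $\calg$ of $\X(\Lambda)$ with
$b_FF^*\calg\simeq b_F\calh$. Applying $r$ gives
$b_{\id}F^*\calg\simeq b_{\id}\calh$. Since $b_{\id}$ is fully faithful,
$F^*\calg\simeq\calh$. So $F^*$ is essentially surjective, and by the first
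part it is an equivalence.
\end{proof}

\begin{Remarks}\mbox{}
\begin{enumerate}
\item In \cite{NS}, presheaves are assumed to take disjoint unions to products.
We have not used this assumption, nor that covers are closed under composition.
Descent was needed only along pullbacks of the single map $\pi$.

\item The proof also determines the essential image of $F^*$ for a prestack.
An object $\calh$ of $\X(\Gamma)$ lies in it if and only if its pullback to
$K_0=\Ce(Y)$ lies in the essential image of $\X(\Lambda_0)$. Necessity follows
from lemma \ref{lem:eta}. Conversely, the condition places $b_F\calh$ in the
essential image of $b_FF^*$ by lemmas \ref{lem:level} and \ref{lem:eta}, which
is all that the second part of the proof requires.
\end{enumerate}
\end{Remarks}

\end{document}
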